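\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\D{\Delta}
\def\bd{\partial\Delta}
\def\vp{\varphi}
\def\la{\lambda}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Extremal discs of a real ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve by quadratures the boundary value problem for the extremal discs of a generic real ellipsoid in $\C^n$. Almost every such disc is obtained from a Cauchy integral of periods, by Jacobi inversion on a moving hyperelliptic curve. This extends Schwarz's conformal map of the ellipse to several variables. It also gives a formula for the Kobayashi metric in terms of finitely many accessory parameters.
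\end{abstract}

\maketitle

The Riemann map of a plane domain can seldom be written down. A classical exception is the interior of an ellipse, which H.A. Schwarz \cite{Schwarz} uniformized with an elliptic function. In several variables, L. Lempert \cite{L1,L2} showed that the part of the Riemann map is played, for a strongly convex domain, by the extremal discs of the Kobayashi metric. They determine the Carath\'eodory metric, the pluricomplex Green function and a representation of the domain on the ball. They are the solutions of a nonlinear Riemann--Hilbert problem, the {\em stationary discs}.

Explicit solutions are known in the presence of continuous symmetries: for Hermitian quadrics \cite{BC}, complex ellipsoids $\{\sum|z_j|^{2m_j}<1\}$ \cite{Blank,JPZ}, the minimal ball \cite{PY}, the symmetrized bidisc \cite{AY} and convex tubes \cite{Zajac}. The direct analogue of Schwarz's domain is not among these. It is the real ellipsoid, whose complex affine normal form is
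$$E=\Big\{z\in\C^n:\ r(z)=\sum_j|z_j|^2+\re\sum_j a_jz_j^2<1\Big\},\qquad 0\le a_j<1 .$$
The determination of its extremal discs was undertaken by S.M. Webster \cite{We98,WeRIMS,We99,We02}. He discovered that the double valued reflection in $\partial E$ generates a completely integrable map, and he integrated special invariant curves by generalized Jacobi inversion. A general stationary disc, however, crosses the fibres of the integrable system, including the singular ones. To our knowledge, no formula for the general disc or for the Kobayashi metric has been given when $n\ge2$.\\

We obtain such formulas here. Throughout, $n\ge 2$ and $0<a_n<\dots<a_1<1$. A stationary disc $f$ comes with a holomorphic conormal lift $G$ (Definition \ref{def:pair}). To a point $(z,\xi)\in\C^{2n}$ we attach an explicit polynomial $P(\la;z,\xi)$, a hyperelliptic curve of genus $n-1$, and a vector of Abel sums $\vp(z,\xi)\in\C^n$, defined modulo periods. Jacobi inversion recovers $(z,\xi)$ from $P$ and $\vp$, up to signs. The problem is therefore to compute $P$ and $\vp$ along $(f,G)$.

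The answer involves a {\em marking} $\Gamma$, that is, a system $L$ of cuts of the unit disc $\D$ together with finitely many integral cycles. A marking defines two vectors of hyperelliptic integrals, $J$ on $L$ and $I$ on $\bd$. Markings and {\em regular} polynomials are defined in Section \ref{subs:integration}.

\begin{theorem}\label{theo:main}
\begin{enumerate}
\item For every stationary pair $(f,G)$, the function $\cP(\la,\zeta)=P(\la;f(\zeta),G(\zeta))$ has the form
\begin{equation}\label{quartic}
\cP=P_0(\la)+P_1(\la)\zeta+P_2(\la)\zeta^2+\bar P_1(\la)\zeta^3+\bar P_0(\la)\zeta^4,
\end{equation}
where $\deg P_k\le n-1$, the bar acts on the coefficients, and $P_2=\bar P_2$. For almost every non-constant pair, $\cP$ is regular.
\item If $\cP$ is regular, there is a marking $\Gamma$ such that
\begin{equation}\label{closing}
\int_0^{2\pi}I(e^{i\theta})\,d\theta+2\im\int_LJ(t)\,dt=0,
\end{equation}
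and such that $\vp(f(\zeta),G(\zeta))$ equals, modulo periods,
\begin{equation}\label{formula}
\vp_\Gamma(\zeta)=\frac1{2\pi}\int_0^{2\pi}\frac{I(e^{i\theta})\,d\theta}{e^{i\theta}-\zeta}
+\frac1{2\pi i}\int_L\left(\frac{J(t)\,dt}{t-\zeta}-\frac{\overline{tJ(t)}\,d\bar t}{1-\bar t\zeta}\right).
\end{equation}
The data $(\cP,\Gamma)$ determine the pair up to the signs of the $(f_j,G_j)$.
\item Conversely, let $\cP$ be a regular polynomial and let $\Gamma$ be a marking satisfying \eqref{closing}. Suppose that the inversion problem $P=\cP$, $\vp\equiv\vp_\Gamma$ has a solution $(f,G)$ holomorphic near $\bar\D$, which satisfies the boundary condition at one non-singular point of $\bd$. Then $(f,G)$ is stationary and $f$ is an extremal disc.
\end{enumerate}
\end{theorem}

As in the Schwarz--Christoffel formula, finitely many accessory parameters remain. The $5n$ real coefficients of $\cP$ are bound by the $n$ real equations \eqref{closing}, which leaves the $4n$ parameters of the stationary pairs. We do not list the markings that occur for a prescribed point and direction, and we do not decide in advance when the inversion in (3) is free of poles. For an open set of discs, Theorem \ref{theo:small} removes both questions: it gives a formula with no discrete choice and no side condition. This open set determines the whole metric by analytic continuation.

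The integrability and the use of Jacobi inversion are Webster's. Sections \ref{subs:system} and \ref{subs:boundary} should be read as a self-contained version of them, written with the polynomials of Jacobi, Moser and Mumford \cite{Moser,Mumford}. (We have not been able to consult Webster's papers in full.) Our contribution is the integration across the fibres. The Abel sums form a normal function on the disc with prescribed real part on the circle, and we represent it as H. Poincar\'e \cite{Poincare} represented the normal functions of curves on algebraic surfaces.\\

Section \ref{s:Prelim} collects what we need on stationary discs. Theorem \ref{theo:main} is proved in Section \ref{s:Proof}. In Section \ref{s:Metric} we derive the formula for the Kobayashi metric and treat the small discs. Two technical lemmas, on growth and on general position, are proved in the Appendices.

\section{Preliminaries}\label{s:Prelim}
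We write $z\cdot w=\sum z_jw_j$ and $A=\mathrm{diag}(a_j)$, so that $\partial r(z)=\bar z+Az$. The real quadratic form $r$ is positive definite. The manifold
$$N=\{(z,c\,\partial r(z)):\ z\in\partial E,\ c>0\}\subset\C^{2n}$$
is real-analytic and diffeomorphic to $S^{2n-1}\times\R$. It is totally real by \cite{We78}.

\begin{definition}\label{def:pair}
A {\em stationary pair} is a map $(f,G)$ to $\C^{2n}$, holomorphic near $\bar\D$, that satisfies the boundary condition
$$(f(t),G(t)/t)\in N\qquad(t\in\bd).$$
It is {\em non-constant} if $f$ is. We denote by $\cS$ the set of non-constant pairs.
\end{definition}

By reflection in $N$, H\"older solutions of this boundary problem extend holomorphically across $\bd$. We may therefore use the topology of $\mathcal C^{1/2}(\bar\D)$.

Let $K(z,v)$ be the Kobayashi metric of $E$. We use the following results of \cite{L1,L2}.
\begin{itemize}
\item The function $K(z,\cdot)$ is a norm, smooth off the origin, and it equals the Carath\'eodory metric.
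\item If $K(z,v)=1$, there is a unique holomorphic $f:\D\to E$ with $f(0)=z$ and $f'(0)=v$.
\item These extremal discs are exactly the first components of the pairs in $\cS$. For such a pair, $G\cdot f'$ is a positive constant.
\end{itemize}

Let $K^*(z,\xi)=\max\{\re\,\xi\cdot v:\ K(z,v)\le1\}$ be the dual norm. If $(f,G)\in\cS$ and $h:\D\to E$ is holomorphic with $h(0)=f(0)$, convexity gives $\re\,(t^{-1}G\cdot(h-f))\le0$ almost everywhere on $\bd$. Taking the mean, we see that $G(0)$ is an outer conormal to the unit ball of $K(f(0),\cdot)$ at $f'(0)$. Hence
\begin{equation}\label{dual}
K^*(f(0),G(0))=G(0)\cdot f'(0).
\end{equation}
Since this ball is smooth and convex, every $(z,\xi)\in E\times(\C^n\setminus\{0\})$ equals $(f(0),G(0))$ for some pair in $\cS$.

We also need the method of partial indices \cite{Glob,Oh}, which was applied to stationary discs in \cite{Cerne,ST,BC}. Let $T(t)\subset\C^m$, $t\in\bd$, be the tangent spaces of a totally real boundary condition along an attached disc. There are integers $\kappa_j$ and an invertible matrix function $\Theta$ on $\bar\D$, holomorphic in $\D$, with
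$$T(t)=\Theta(t)\,\mathrm{diag}(t^{\kappa_j/2})\,\R^m.$$
The sum $\sum\kappa_j$ is the Maslov index. The holomorphic maps with boundary values in $T$ are the $\Theta\cdot(q_1,\dots,q_m)$, where the $q_j$ are polynomials with $q_j=t^{\kappa_j}\bar q_j$ on $\bd$. They form a real vector space of dimension $\sum\max(\kappa_j+1,0)$. If all $\kappa_j\ge-1$, the linearized problem is onto. By the implicit function theorem, the nearby attached discs then form a manifold with this tangent space.

\begin{lemma}\label{lm:indices}
The set $\cS$ is a real-analytic manifold of dimension $4n$. Evaluation at a point of $\D$ is a local diffeomorphism $\cS\to\C^{2n}$. For $t\in\bd$, the map $(f,G)\mapsto(f(t),G(t)/t)$ is a submersion $\cS\to N$.

The stationary pairs near a constant pair $(p,\zeta\nu)$, with $(p,\nu)\in N$, also form a manifold of dimension $4n$.
\end{lemma}

\begin{proof}
Since $N$ is simply connected, its tangent bundle has Maslov index $0$ along every loop. Multiplying the last $n$ coordinates by $t$ adds $2n$, so $\sum\kappa_j=2n$. Write $G/t=c\,\partial r(f)$. A solution $(u,w)$ of the linearized problem satisfies on $\bd$
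\begin{equation}\label{linear}
\re(\partial r(f)\cdot u)=0,\qquad w/t=c'\,\partial r(f)+c(\bar u+Au),
\end{equation}
where $c'$ is a real function.

Suppose that $f$ is non-constant and $u(0)=w(0)=0$. The mean of $u\cdot w/t$ vanishes, and its real part is the mean of $c\,r(u)$. So $u=0$. Then $w\cdot f'=(c'/c)\,G\cdot f'$ is real on $\bd$ and vanishes at $0$, so $c'=0$. An index $\kappa_j\ge2$ would give a non-zero solution vanishing at $0$. Hence all $\kappa_j\le1$, and they all equal $1$. The solutions are $\Theta(\zeta)(s+\bar s\zeta)$ with $s\in\C^{2n}$, and the assertions on $\cS$ follow.

For the pair $(p,\zeta\nu)$, the function $c$ is constant. By \eqref{linear}, $\nu\cdot u$ is an imaginary constant. If $\nu\cdot X=0$, then $t\,X\cdot\bar u$ extends holomorphically, so $\bar X\cdot u$ is affine in $\zeta$. Thus $u=u_0+\zeta u_1$ with $\re\,\nu\cdot u_0=0$ and $\nu\cdot u_1=0$. Then $tc'$ extends holomorphically, so $c'$ is a trigonometric polynomial of degree at most $1$. The solutions form a space of dimension at most $(2n-1)+(2n-2)+3=4n$. As $\sum(\kappa_j+1)=4n$, this forces $\kappa_j\ge-1$ for all $j$, and the dimension is $4n$.
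\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{s:Proof}

\subsection{An integrable system on $\C^{2n}$}\label{subs:system}
Set $b_j=a_j^2$ and $B(\la)=\prod(\la-b_j)$. To $(z,\xi)\in\C^{2n}$ we attach the rational functions
$$\alpha=\frac2{\la-1}+\sum_j\frac{(1-b_j)a_jz_j^2}{\la-b_j},\qquad
\beta=\sum_j\frac{(1-b_j)z_j\xi_j}{\la-b_j},\qquad
\gamma=\sum_j\frac{a_j\xi_j^2}{\la-b_j}.$$
The double poles of $\la\beta^2+(\la-1)\alpha\gamma$ cancel, so
$$P(\la;z,\xi)=B\,\big(\la\beta^2+(\la-1)\alpha\gamma\big)=\sum_{m=0}^{n-1}p_m(z,\xi)\la^m$$
is a polynomial. Each $p_m$ is a quadratic form in $\xi$. The polynomials $U=(\la-1)B\alpha$, $V=B\beta$ and $W=B\gamma$ have degrees at most $n$, $n-1$ and $n-1$. They satisfy
\begin{equation}\label{UVW}
\la V^2+UW=BP,\qquad U(1)=2B(1)\neq0 .
\end{equation}
We regard $U$ and $\la V$ as binary forms of degree $n$, and $R=\la BP$ as a form of degree $2n$. Roots at $\infty$ are thus allowed.

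We call $P$ {\em smooth} if $R$ has $2n$ distinct roots in $\PP^1$, none equal to $1$. The curve $y^2=R(\la)$ then has genus $n-1$. Let $C_P$ be this curve with the two points over $\la=1$ removed, and let $O$ be the point $(0,0)$. The forms
$$\omega_m=\frac{\la^m\,d\la}{(\la-1)\,y},\qquad 0\le m\le n-1,$$
are a basis of the differentials with at most simple poles at the two removed points. A {\em period} is the integral of $\omega=(\omega_0,\dots,\omega_{n-1})$ over a class in $H_1(C_P,\Z)$. We write $\equiv$ for equality modulo periods.

We use two classical facts on the generalized Jacobian \cite[Ch.~V]{Serre}. First, integration embeds $H_1(C_P,\Z)$ as a discrete subgroup of $\C^n$. A continuous family of periods therefore comes from a continuous family of cycles. Second, Abel's theorem holds: the integrals of $\omega$ over a divisor of degree $0$ on $C_P$ sum to a period if and only if it is the divisor of a rational function with equal values at the two removed points.

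If $P(\cdot\,;z,\xi)$ is smooth, \eqref{UVW} shows that the equations $U=0$, $y=\la V$ define an effective divisor $D=\sum_{k=1}^n(\la_k,y_k)$ on $C_P$. It projects to the divisor of $U$. We define
$$\vp(z,\xi)=\sum_{k=1}^n\int_O^{(\la_k,y_k)}\omega\qquad\text{modulo periods}.$$
This is a multivalued holomorphic function of $(z,\xi)$. Replacing $\xi$ by $s\xi$ multiplies $P$ by $s^2$, and divides $\vp$ and the periods by $s$.

\begin{lemma}\label{lm:inversion}
If $P$ is smooth, then $P$ and $\vp$ determine $(z,\xi)$ up to the signs of the $(z_j,\xi_j)$. Moreover,
\begin{equation}\label{zj}
z_j^2=\frac{-2B(1)}{a_j(1-b_j)^2B'(b_j)}\ \prod_{k=1}^n\frac{b_j-\la_k}{1-\la_k}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be a rational function with poles bounded by $D$. Then $hU=q(\la)+ey$, where $q$ is a form of degree $n$ and $e$ is a constant. This vanishes on the image of $D$ under $y\mapsto-y$, so $U$ divides $q-e\la V$. Hence $h=\mathrm{const}+e(y+\la V)/U$. If $h$ has equal values over $\la=1$, then $e=0$. By Abel's theorem, $\vp$ determines $D$.

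The divisor $D$ determines $U$, which is normalized by \eqref{UVW}, and it determines $\la V$ modulo $U$. Since $U(0)W(0)=B(0)P(0)\ne0$, it determines $V$, and then $W$. The residues of $\alpha,\beta,\gamma$ at $b_j$ give $z_j^2$, $z_j\xi_j$ and $\xi_j^2$. The residue of $\alpha$ gives \eqref{zj}.
\end{proof}

Recovering $D$ from $\vp$ is the extended Jacobi inversion problem of Clebsch and Gordan, whose solution by theta functions is classical \cite{CG,BF}.

\begin{lemma}\label{lm:action}
Where $P$ is smooth, every local determination of $\vp$ satisfies
\begin{equation}\label{action}
\xi\cdot dz=-\tfrac12\sum_mp_m\,d\vp_m-\tfrac14\sum_m\vp_m\,dp_m .
\end{equation}
The functions $(p_m,\vp_m)$ are local coordinates, and $\partial/\partial\vp_m$ is the polynomial vector field
$$X_m=-\frac14\sum_j\Big(\frac{\partial p_m}{\partial\xi_j}\frac\partial{\partial z_j}-\frac{\partial p_m}{\partial z_j}\frac\partial{\partial\xi_j}\Big).$$
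\end{lemma}

\begin{proof}
By continuity we may assume that the $\la_k$ are distinct, finite and not roots of $R$. Let $dU$ be the differential of $U$ in $(z,\xi)$. It vanishes at $\la=1$. The rational function $\beta\,dU/((1-\la)U)$ of $\la$ is $O(\la^{-2})$ at infinity. Its residue at $b_j$ is $2\xi_j\,dz_j$, and its residue at $\la_k$ is $\beta(\la_k)\,d\la_k/(\la_k-1)$. Since $\beta(\la_k)=P(\la_k)/y_k$, the residue theorem gives
$$-2\,\xi\cdot dz=\sum_k\frac{P(\la_k)\,d\la_k}{(\la_k-1)\,y_k}.$$
On the other hand,
$$\sum_mp_m\vp_m=\sum_k\int_O^{(\la_k,y_k)}\frac{P\,d\la}{(\la-1)\,y},\qquad \frac{\partial}{\partial p_m}\Big(\frac Py\Big)=\frac{\la^m}{2y}.$$
Therefore $d(\sum p_m\vp_m)=-2\,\xi\cdot dz+\frac12\sum\vp_m\,dp_m$, which is \eqref{action}. Differentiating gives
$$\sum d\xi_j\wedge dz_j=-\tfrac14\sum dp_m\wedge d\vp_m,$$
and the other assertions follow.
\end{proof}

\subsection{The boundary condition}\label{subs:boundary}
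We call a real polynomial $P$ {\em admissible} if it has degree $n-1$, a positive leading coefficient, and no root in $(-\infty,0)\cup\{1\}$. Then $R>0$ on the negative axis. Let $\infty_\pm$ be the point at infinity where $y/\la^n=\pm\sqrt{p_{n-1}}$. If $P$ is also smooth, the integral of $\omega$ from $O$ to $\infty_+$ over the negative axis is the real vector $\tau(P)$ given by
$$\tau_m(P)=(-1)^{m+n}\int_0^\infty\frac{x^m\,dx}{(1+x)\sqrt{R(-x)}}\,.$$

\begin{prop}\label{prop:boundary}
At every point of $N$, the polynomial $P$ is real and admissible. If it is smooth, then
\begin{equation}\label{bc}
2\re\vp\equiv\tau(P).
\end{equation}
Conversely, near a point of $N$ where $P$ is smooth, every point with real $P$ that satisfies \eqref{bc} belongs to $N$.
\end{prop}

\begin{proof}
Let $\xi=c(\bar z+Az)$ with $r(z)=1$. Then $\bar z=\xi/c-Az$ and $\bar\xi=A\xi+c(1-A^2)z$. We claim that
\begin{equation}\label{reflection}
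\bar\alpha=\la\alpha-\frac{2\la}c\beta+\frac{1-\la}{c^2}\gamma,\qquad
\bar\gamma=c^2(1-\la)\alpha+2c\la\beta+\la\gamma .
\end{equation}
The expressions for $\bar z$ and $\bar\xi$ show that, in each identity, the two sides have the same residues. The left sides vanish at infinity. The right sides tend to $k$ and $-c^2k$, where
$$k=2+z\cdot A(1-A^2)z-\tfrac2c\,z\cdot(1-A^2)\xi-\tfrac1{c^2}\,\xi\cdot A\xi=2-2r(z)=0 .$$
This proves \eqref{reflection}. The two functions
$$\delta=c\beta+\gamma=\sum_j\frac{|\xi_j|^2}{\la-b_j},\qquad
\varepsilon=\alpha-\frac\beta c=\frac2{\la-1}-\sum_j\frac{(1-b_j)|z_j|^2}{\la-b_j}$$
have real coefficients. The second identity in \eqref{reflection} gives
$$c^2P/B=\la\delta^2-\gamma\bar\gamma .$$
So $P$ is real and $p_{n-1}=|\xi|^4/c^2$. The right side is negative for $\la<0$. It is positive at $\la=1$, because $|\gamma(1)|<\delta(1)$. Thus $P$ is admissible.

Now let $P$ be smooth, and consider the following expression of degree $n+1$ on the curve:
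$$\psi=\la U-\frac{\la-1}c\,(\la V-y)=(\la-1)\Big(\la B\varepsilon+\frac yc\Big).$$
The first form shows that $\psi$ vanishes at $O$ and on $D$. The second has real coefficients, so $\psi$ also vanishes on the conjugate divisor $\bar D$. At infinity, $\la\varepsilon$ tends to
$$2-|z|^2+|Az|^2=|\partial r(z)|^2=|\xi|^2/c^2.$$
Hence $\psi/\la^{n+1}$ vanishes at $\infty_-$ and not at $\infty_+$. At both points over $\la=1$ we have $\psi=U(1)\ne0$. Since $\psi(\la,y)-\psi(\la,-y)=2(\la-1)y/c$, no two distinct zeros of $\psi$ lie over the same $\la$. Finally, \eqref{UVW} and the first identity in \eqref{reflection} give
$$\psi(\la,y)\,\psi(\la,-y)=\la U\bar U .$$
These facts fix all the multiplicities. The function $\psi/\la^{n+1}$ has divisor
$$D+\bar D+\infty_--(2n+1)O,$$
and it takes equal values over $\la=1$. By Abel's theorem, $\vp+\bar\vp\equiv-\int_O^{\infty_-}\omega\equiv\tau(P)$.

For the converse, fix a determination of $\vp$ near the given point of $N$. At that point, $2\re\vp-\tau$ is a period. Continue it to nearby $P$ as the period $\varpi(P)$ of the same cycle. On the set where $P$ is real, define
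\begin{equation}\label{defect}
\rho=\re\big(\tau(P)+\varpi(P)\big)-2\re\vp\ \in\R^n .
\end{equation}
Since the periods are discrete, a nearby point with real $P$ that satisfies \eqref{bc} has $2\re\vp-\tau=\varpi$, and so $\rho=0$. By Lemma \ref{lm:action}, the set $\{P\text{ real},\ \rho=0\}$ is a manifold of dimension $2n$. It contains $N$ locally, so it coincides with $N$ near the point.
\end{proof}

\subsection{Integration along the disc}\label{subs:integration}
\begin{definition}
A polynomial $\cP$ of the form \eqref{quartic} is {\em regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] For $t\in\bd$, the real polynomial $t^{-2}\cP(\cdot,t)$ is admissible.
\item[(R2)] The polynomial $\cP(\cdot,0)$ is smooth.
\item[(R3)] For $\zeta\in\bar\D$, the form $\la B\,\cP(\cdot,\zeta)$ is non-zero and has no root of multiplicity $3$ or more. If $\cP(1,\zeta)=0$, then $\partial_\la\cP(1,\zeta)$ and $\partial_\zeta\cP(1,\zeta)$ are both non-zero.
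\end{itemize}
\end{definition}

Let $\cP$ be regular. We call $\zeta\in\bar\D$ {\em singular} if $\cP(\cdot,\zeta)$ is not smooth. By (R2), the singular points form a finite set $\Sigma$ that does not contain $0$. For non-singular $\zeta$, write $C_\zeta$ for the curve of $\cP(\cdot,\zeta)$.

Join each point of $\Sigma\cap\D$ to $\bd$ by an oriented polygonal cut. The cuts are taken pairwise disjoint, and they avoid $0$ and the other points of $\Sigma$. Let $L$ be their union. Then $\Omega=\D\setminus L$ is simply connected. The ends of the cuts and the points of $\Sigma\cap\bd$ divide the circle into finitely many arcs.

\begin{definition}
A {\em marking} $\Gamma$ of $\cP$ is such a system of cuts, together with a continuous family of cycles $\Gamma_t\in H_1(C_t,\Z)$ on each open cut and on each open arc. On the arcs we require $t\int_{\Gamma_t}\omega$ to be real. We set
$$J(t)=\int_{\Gamma_t}\omega\quad(t\in L),\qquad
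I(t)=\tau\big(t^{-2}\cP(\cdot,t)\big)+t\int_{\Gamma_t}\omega\quad(t\in\bd).$$
\end{definition}

Once the cuts are drawn, a marking is thus a finite list of integers. The next two lemmas are proved in the Appendices.

\begin{lemma}\label{lm:growth}
Let $\cP$ be regular, and let $S$ be a small sector of finite opening with vertex $\zeta_0\in\Sigma$. Let $Q(\zeta)\in C_\zeta$, $\zeta\in S$, be a point given by convergent Puiseux series, whose coordinate $\la$ does not tend to $1$ at $\zeta_0$. Then every continuous determination of $\int_O^{Q(\zeta)}\omega$ is $O(|\zeta-\zeta_0|^{-1/2})$ on $S$. In particular, so is every continuous family of periods.
\end{lemma}

\begin{lemma}\label{lm:generic}
For $(f,G)$ outside a set of measure zero in $\cS$, the polynomial $P(\la;f(\zeta),G(\zeta))$ satisfies {\rm(R2)} and {\rm(R3)}.
\end{lemma}

By Lemma \ref{lm:growth}, the integrals in \eqref{closing} and \eqref{formula} converge absolutely.

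\begin{proof}[Proof of Theorem \ref{theo:main}]
(1) The coefficients of $\cP(\cdot,\zeta)$ are holomorphic near $\bar\D$. On the circle, $t^{-2}\cP(\cdot,t)=P(\cdot\,;f(t),G(t)/t)$ is real and admissible by Proposition \ref{prop:boundary}. Comparing Fourier coefficients gives \eqref{quartic}. Condition (R1) holds, and Lemma \ref{lm:generic} gives the other two for almost every pair.

(2) Choose cuts, and let $\phi$ be a holomorphic determination of $\vp(f,G)$ on $\Omega$. It extends continuously to the open arcs and to both sides of the open cuts. On a cut, its value on the left minus its value on the right is a continuous family of periods $J$. On an arc, $t\phi(t)$ is a determination of $\vp(f(t),G(t)/t)$. By \eqref{bc}, the function
$$I(t)=2\re\,(t\phi(t))$$
then differs from $\tau(t^{-2}\cP(\cdot,t))$ by $t$ times a continuous family of periods of $C_t$, and this difference is real. We have defined a marking.

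Near a singular point, the points of the divisor $D(f(\zeta),G(\zeta))$ are given by Puiseux series. They stay away from $\la=1$, because $U(1)$ is a non-zero constant. So Lemma \ref{lm:growth} bounds $\phi$, and small circles around the singular points contribute nothing in the limit to Cauchy's theorem on $\Omega$. For $\zeta\in\Omega$ we obtain
\begin{align*}
2\pi i\,\phi(\zeta)&=\int_{\bd}\frac{\phi\,dt}{t-\zeta}+\int_L\frac{J\,dt}{t-\zeta},\\
0&=\int_{\bd}\frac{t\phi\,dt}{1-\bar\zeta t}+\int_L\frac{tJ\,dt}{1-\bar\zeta t},\\
0&=\int_{\bd}\phi\,dt+\int_LJ\,dt .
\end{align*}
On the circle $dt=it\,d\theta$, so the imaginary part of the third identity is \eqref{closing}. The conjugate of the second identity reads
$$\frac1{2\pi}\int_0^{2\pi}\frac{\overline{t\phi}\,d\theta}{t-\zeta}=\frac1{2\pi i}\int_L\frac{\overline{tJ}\,d\bar t}{1-\bar t\zeta}\,.$$
Substituting $t\phi=I-\overline{t\phi}$ in the first identity now gives $\phi=\vp_\Gamma$. The last assertion follows from Lemma \ref{lm:inversion} and the identity theorem.

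(3) Let $\zeta$ lie on an open arc of the circle. Twice the real part of $\zeta$ times the boundary value of the first term in \eqref{formula} is $I(\zeta)-\frac1{2\pi}\int I\,d\theta$. The second term, multiplied by $\zeta$, equals
$$Y-\bar Y-\frac1{2\pi i}\int_LJ\,dt,\qquad\text{where}\quad Y=\frac1{2\pi i}\int_L\frac{tJ\,dt}{t-\zeta}\,.$$
By \eqref{closing}, it follows that $2\re(\zeta\vp_\Gamma(\zeta))=I(\zeta)$. So the point $(f(t),G(t)/t)$ has real $P$ and satisfies \eqref{bc} on every open arc. It lies in $N$ for one non-singular $t$, hence for all nearby $t$ by Proposition \ref{prop:boundary}.

By real-analyticity, $r(f)=1$ and $G/t=c\,\partial r(f)$ on the whole circle, with $c$ real. By (R1), $c$ does not vanish, so $c>0$ and the pair is stationary. Suppose that $f$ were constant. Then $G$ would be a fixed vector times the holomorphic extension of $tc$, which has a zero in $\D$ by the argument principle. At this zero $\cP(\cdot,\zeta)$ would vanish identically, against (R3). Thus $(f,G)\in\cS$, and $f$ is extremal.
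\end{proof}

\begin{remark}
For $n=1$ one finds $P=(1-b_1)(z^2-e^2)\xi^2$, where $e^2=-2a_1/(1-b_1)$ and $\pm e$ are the foci. Since $Gf'$ is constant, \eqref{quartic} becomes
$$\frac{df}{\sqrt{f^2-e^2}}=\mathrm{const}\cdot\frac{d\zeta}{\sqrt{\cP(\zeta)}}\,.$$
This is Schwarz's formula.
\end{remark}

\begin{remark}
By Montel's theorem and uniqueness, the extremal disc with a given centre and direction depends continuously on these data and on $(a_j)\in[0,1)^n$, for locally uniform convergence. So every extremal disc of every real ellipsoid is a limit of discs given by Theorem \ref{theo:main}.
\end{remark}

\section{The Kobayashi metric}\label{s:Metric}
Prescribe $(f(0),G(0))=(z,\xi)$. Then $P_0=P(\cdot\,;z,\xi)$ is known, and $P_1,P_2$ contain $3n$ real unknowns. They are subject to $3n$ real equations, namely \eqref{closing} and
\begin{equation}\label{initial}
\vp_\Gamma(0)\equiv\vp(z,\xi).
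\end{equation}

\begin{cor}
For almost every $(z,\xi)\in E\times\C^n$, the equations \eqref{closing} and \eqref{initial} have a solution $(P_1,P_2,\Gamma)$ that satisfies the hypotheses of Theorem \ref{theo:main}(3). For every such solution,
$$K^*(z,\xi)=-\frac14\sum_{m=0}^{n-1}\Big(2P_{0,m}\,\vp_{\Gamma,m}'(0)+P_{1,m}\,\vp_{\Gamma,m}(0)\Big),$$
where $P_{k,m}$ is the coefficient of $\la^m$ in $P_k$.
\end{cor}

\begin{proof}
Evaluation at $0$ is a local diffeomorphism of $\cS$ onto $E\times(\C^n\setminus\{0\})$. Existence therefore follows from parts (1) and (2) of Theorem \ref{theo:main}. Given a solution, part (3) provides a pair in $\cS$. By Lemma \ref{lm:inversion}, its value at $0$ is $(z,\xi)$ up to changes of sign, and these preserve $K^*$. Now pull back \eqref{action} by $(f,G)$ at $\zeta=0$ and use \eqref{dual}.
\end{proof}

We finally show that, for small discs, the marking can be replaced by an algebraic construction. Fix $(p,\nu)\in N$ at which $P$ is smooth and $U$ has $n$ distinct finite roots, none of them a root of $BP$. These conditions define a non-empty Zariski open subset of $\C^{2n}$. They hold on a dense open subset of $N$, since $N$ is totally real of maximal dimension. In particular, all $p_j$ are non-zero, where $p_j$ here denotes the $j$-th coordinate of $p$.

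Our parameters are a point $q\in\C^n$ near $p$, a real polynomial $P_2$ near $P(\cdot\,;p,\nu)$, and a small vector $s\in\C^n$. Let $\mu_1,\dots,\mu_n$ be the roots of $U$ at the point $q$. The construction has three steps.

(a) Determine $P_0$ and $P_1$ in \eqref{quartic} by the real-linear equations
$$\cP(\mu_k,s_k)=\partial_\zeta\cP(\mu_k,s_k)=0,\qquad 1\le k\le n .$$
For $s=0$ they read $P_0(\mu_k)=P_1(\mu_k)=0$. So they have a unique solution for small $s$, and
\begin{equation}\label{P1}
P_0=O(|s|^2),\qquad P_1(\mu_k)=-2s_kP_2(\mu_k)+O(|s|^2).
\end{equation}

(b) Write $\cP(\mu_k,\zeta)=(\zeta-s_k)^2Q_k(\zeta)$. On $\{|\zeta|\le2\}$, the polynomial $Q_k$ is close to the non-zero constant $P_2(\mu_k)$. The map $\xi\mapsto V(\cdot\,;q,\xi)$ is a linear isomorphism onto the polynomials of degree less than $n$. We may therefore define $G^0(\zeta)$ by
$$V\big(\mu_k;q,G^0(\zeta)\big)=(\zeta-s_k)\sqrt{B(\mu_k)Q_k(\zeta)/\mu_k}\,,$$
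choosing the square root close to $V(\mu_k;p,\nu)$. By \eqref{UVW}, the polynomials $P(\cdot\,;q,G^0(\zeta))$ and $\cP(\cdot,\zeta)$ agree at the $n$ points $\mu_k$, so they are equal. On the circle, $G^0(t)/t$ is close to $\nu$.

(c) Let $\rho$ be the function \eqref{defect} near $(p,\nu)$. Set
$$\rho^0(t)=\rho\big(q,G^0(t)/t\big),\qquad
h(\zeta)=\frac1{2\pi}\int_0^{2\pi}\frac{\rho^0(e^{i\theta})\,d\theta}{e^{i\theta}-\zeta}\,.$$
Since $\rho^0$ is real-analytic, $h$ is holomorphic near $\bar\D$, and it is small. We put
\begin{equation}\label{small}
(f,G)(\zeta)=\exp\Big(\sum_mh_m(\zeta)X_m\Big)\big(q,G^0(\zeta)\big).
\end{equation}
Where $\cP(\cdot,\zeta)$ is smooth, this means that $\vp(f,G)\equiv\vp(q,G^0)+h$.

\begin{theorem}\label{theo:small}
Near $(q,P_2,s)=(p,P(\cdot\,;p,\nu),0)$, the $n$ real equations
\begin{equation}\label{closingsmall}
\int_0^{2\pi}\rho^0(e^{i\theta})\,d\theta=0
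\end{equation}
are independent and define a manifold of dimension $4n$. Formula \eqref{small} is a local diffeomorphism of this manifold onto a neighbourhood of $(p,\zeta\nu)$ in the set of stationary pairs.
\end{theorem}

\begin{proof}
Since $p_m(z,\xi)$ is quadratic in $\xi$, on the circle we have
$$\big(f(t),G(t)/t\big)=\exp\Big(\sum_mt\,h_m(t)X_m\Big)\big(q,G^0(t)/t\big).$$
By Lemma \ref{lm:action}, this flow preserves $P$ and adds $th(t)$ to $\vp$. Under \eqref{closingsmall} we have $2\re(th(t))=\rho^0(t)$. Hence $\rho$ vanishes at $(f(t),G(t)/t)$, and the pair is stationary.

When $s=0$ we have $G^0=\zeta\xi^0$, where $\xi^0$ is the unique covector near $\nu$ with $P(\cdot\,;q,\xi^0)=P_2$. Then $\rho^0$ is the constant $\rho(q,\xi^0)$, and $h=0$. The map $(q,P_2)\mapsto(q,\xi^0)$ is a chart of the manifold $\{P\text{ real}\}$, on which $\rho$ is a submersion with zero set $N$. So the equations \eqref{closingsmall} are independent, already on the slice $s=0$, and they define a manifold of dimension $5n-n=4n$.

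Consider a tangent vector to this manifold at the base point that is annihilated by the differential of \eqref{small}. It does not change $\cP$ to first order, so its $s$-component vanishes by \eqref{P1}. It is then tangent to the slice $s=0$, where the pair is $(q,\zeta\xi^0)$. Hence it is zero. Thus \eqref{small} is an immersion, and by Lemma \ref{lm:indices} its target also has dimension $4n$.
\end{proof}

\begin{remark}
The constant pairs depend on $2n+2<4n$ parameters, so \eqref{small} covers a non-empty open subset of $\cS$. With \eqref{dual}, it gives $K^*$ on an open set. By Lemma \ref{lm:indices}, $K^*$ is real-analytic on the connected set $E\times(\C^n\setminus\{0\})$. The Kobayashi metric of $E$ is therefore the analytic continuation of this single formula.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lm:growth}}
In the $\la$-sphere, surround the point $1$ and the roots of $\la B\,\cP(\cdot,\zeta_0)$ by small disjoint discs. We choose them so that the limit of $\la(Q(\zeta))$ lies neither on their boundaries nor in the disc around $1$. For $\zeta$ near $\zeta_0$, the parts of the curves $C_\zeta$ over the complement of the discs are identified by continuity, and $\omega$ is bounded there.

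A continuous determination of $\int_O^Q\omega$ is the integral along a continuous family of paths. Cut one of these paths into finitely many pieces, each lying over the complement or over one disc, and transport the pieces over $S$. Their ends are $O$, $Q(\zeta)$, or points with fixed $\la$ over the boundary of a disc. The pieces over the complement contribute $O(1)$.

Consider a disc that does not contain $1$. We use (R3) and the Weierstrass preparation theorem. After a holomorphic change of the local coordinate, and division of $y$ by a unit, the curve is
$$y^2=x\qquad\text{or}\qquad y^2=x^2-d(\zeta),$$
and $\omega=u(x,\zeta)\,dx/y$. Here $u$ is holomorphic and bounded on a much larger disc, and $d$ is holomorphic and not identically zero.

In the first case $\omega=2u\,dy$, and the contribution is bounded. In the second case $w=x+y$ is a coordinate, and $\omega=u\,dw/w$. The piece lies in a round annulus $|d|/\epsilon\le|w|\le\epsilon$ on which $u$ is bounded. It can be deformed there into a radial segment followed by a circular arc. The values of $w$ at its ends are non-zero Puiseux series, so their arguments have bounded variation on $S$. The contribution is therefore $O(\log(1/|\zeta-\zeta_0|))$.

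There remains the disc around $1$. By (R3), the curve over it consists of two discs or of one disc, with two punctures in all. A piece over it has both ends on the boundary. It is thus homologous to a fixed path in the boundary plus fixed multiples of small loops around the punctures. The residues of $\omega_m$ at the punctures are $\pm1/y(1)$, where $y(1)^2=B(1)\cP(1,\zeta)$ has at most a simple zero at $\zeta_0$. The contribution is $O(|\zeta-\zeta_0|^{-1/2})$. \qed

\section{Proof of Lemma \ref{lm:generic}}
Let $Z$ be the set of polynomials $P$ of degree at most $n-1$ for which $\la BP$ has a root of multiplicity at least $3$, or $1$ is a multiple root of $P$. We include $P=0$. Such a $P$ is zero, or has a triple root, or has a double root at one of $0,b_1,\dots,b_n,1$. So $Z$ is algebraic of codimension at least $2$.

We claim that its preimage $\tilde Z\subset\C^{2n}$ also has codimension at least $2$. Let $\mathcal U$ be the Zariski open set of those $z$ for which $U$ has $n$ distinct, finite, non-zero roots. It contains $z=0$. If $z\in\mathcal U$ and $P=0$, then \eqref{UVW} shows that $V$ has $n$ roots. So $V=W=0$ and $\xi=0$. The homogeneous map $\xi\mapsto P$ is therefore finite for $z\in\mathcal U$, and $\tilde Z$ has codimension at least $2$ over $\mathcal U$.

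An irreducible hypersurface contained in $\tilde Z$ would thus have the form $Y\times\C^n$, with $Y$ a hypersurface of $\C^n$. But for $\xi=(1,0,\dots,0)$ we have
$$P=\frac{B}{\la-b_1}\Big(2a_1+(1-b_1)z_1^2+a_1(\la-1)\sum_{k\ge2}\frac{(1-b_k)a_kz_k^2}{\la-b_k}\Big).$$
Evaluating at $b_2,\dots,b_n$ and at $1$ shows that this is an invertible affine function of $(z_1^2,\dots,z_n^2)$. So $z\mapsto P$ is finite for this $\xi$, and it cannot map $Y$ into $Z$. The claim follows.

By Lemma \ref{lm:indices}, the evaluation map $\cS\times\D\to\C^{2n}$ is a submersion. The preimage of $\tilde Z$ is then a finite union of manifolds of real dimension at most $4n+2-4$. Since $N$ is real-analytic and totally real, the real-analytic set $N\cap\tilde Z$ has dimension at most $2n-2$. Its preimage in $\cS\times\bd$ has dimension at most $4n+1-2$. Both preimages project to sets of measure zero in $\cS$. As $\tilde Z$ is invariant under scaling of $\xi$, almost every pair avoids $\tilde Z$ on all of $\bar\D$.

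Next, consider
$$H(z,\xi)=\frac{P(1;z,\xi)}{B(1)}=(z\cdot\xi)^2+2\sum_j\frac{a_j\xi_j^2}{1-b_j}\,.$$
If $\xi\neq0$ and $\partial_zH=0$, then $z\cdot\xi=0$, and so $\partial_\xi H\ne0$. The map $G$ has no zero, because $G\cdot f'>0$. Hence $H(f(\zeta),G(\zeta))$ is a submersion on $\cS\times\D$. By Sard's theorem, for almost every pair it has only simple zeros in $\D$. It has none on $\bd$ by Proposition \ref{prop:boundary}. This proves (R3).

Finally, the points where $P$ is not smooth form a proper algebraic subset of $\C^{2n}$, since $\xi\mapsto P$ is onto for $z\in\mathcal U$. Evaluation at $0$ is a local diffeomorphism, so (R2) holds almost everywhere. \qed

\end{document}
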